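\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Exact minima for small differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Powers of cycles, graph colourings, randomly augmented graphs}
\subjclass[2020]{05C35 (primary), 05C15, 05C80, 28A25 (secondary)}

\begin{abstract}
For a measurable set $A\subseteq\RR/L\ZZ$ let $\Phi(A)$ be the measure of the set of pairs $(x,y)\in A^2$ with $x\le y\le x+1$. We find the minimum of $\Phi(A)$ for every $L\ge1$ and every prescribed measure of $A$, thereby sharpening an inequality of Antoniuk and Reiher. More generally, we find the least number of edges spanned by a given number of vertices in any power of a cycle. This determines, up to an additive term $\binom{m+1}2$, how few monochromatic edges a $(k+1)$-colouring of the $m$-th power of a path can have. As an application we obtain the $(k,m)$-Dirac over-threshold for powers of Hamiltonian cycles in randomly augmented graphs whenever $m\ge C_0k^3$.
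\end{abstract}

\maketitle

\section{Introduction}

\subsection{Colouring}
Colour the set $[n]=\{1,\dots,n\}$ with $k+1$ colours and count the monochromatic pairs $x<y\le x+m$. Let $f(k,m,n)$ be the smallest possible count, and let $\alpha(k,m)=\lim_{n\to\infty}f(k,m,n)/n$. The problem of finding $f(k,m,n)$ up to an error $O_{k,m}(1)$ comes from the work of Antoniuk, Dudek, and Ruci\'nski on randomly augmented graphs, and it is the starting point of the article~\cite{AR} by Antoniuk and Reiher. The latter authors proved $\alpha(k,m)\ge(\sqrt{k^2+1}-k)m-\frac12$, which is asymptotically tight as $m\to\infty$.

The natural construction uses the colours cyclically on blocks of a common integer length~$x\le m/k$. In the relevant range its cost per element is
\[
 \varphi(x)=\frac1x\left(\binom x2+\binom{m+1-kx}2\right).
\]
As a function of a positive real variable, $\varphi$ is smallest at $x_0=\sqrt{m(m+1)/(k^2+1)}$. For $k=1$ the best integer block length was shown to be optimal in~\cite{ADR1}. For $k\ge2$ and large $m$ the strongest earlier results we know of are those in~\cite{ADR2}. They correspond to the estimates
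\begin{equation}\label{eq:old}
 \varphi(x_0)\le\alpha(k,m)\le\min\{\varphi(\lfloor x_0\rfloor),\varphi(\lceil x_0\rceil)\}\,,
\end{equation}
which agree only when $x_0$ is an integer.

To state the answer we write $x^+=\max\{x,0\}$ and, for real $x$ and $r>0$,
\[
 T(x,r)=\sum_{j\ge1}(x-jr)^+\,.
\]
For positive integers $x$ and $r$ this is the number of edges in $r$ disjoint cliques which have $x$ vertices altogether and whose sizes differ by at most one.

\begin{theorem}\label{thm:col}
For all integers $k,m,n\ge1$ we have
\[
 \alpha(k,m)=\min_{h\in[m]}\frac1h\left(T(h,k)+k\binom{m+1-h}2\right)
\]
and $\alpha(k,m)n-\binom{m+1}2\le f(k,m,n)\le\alpha(k,m)n$.
\end{theorem}

The optimal colourings we construct mix two block lengths in such a way that any $k$ consecutive blocks have total length $h$. For instance, alternating the lengths $9$ and $10$ gives $\alpha(2,21)=87/19$, whereas blocks of one length cannot beat $23/5$. For every $k\ge2$ both inequalities in~\eqref{eq:old} are strict for a positive proportion of all $m$ (see Remark~\ref{rem:strict}).

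\subsection{Density}
Let $L\ge1$ and let $\lambda$ be the Lebesgue measure on the circle $\RR/L\ZZ$. For a measurable subset $A$ of this circle put
\[
 \Phi(A)=\int_0^1\lambda\bigl(A\cap(A-u)\bigr)\,\mathrm du\,.
\]
The main theorem of Antoniuk and Reiher~\cite[Theorem~1.2]{AR} says that $\lambda(A)=\xi L$ implies
\begin{equation}\label{eq:AR}
 \Phi(A)\ge(\xi+W-1)L\,,\qquad\text{where }W=\sqrt{\xi^2+(1-\xi)^2}\,.
\end{equation}
This is tight when $WL$ is an integer. We determine the minimum for all $L$ and $\xi$. Since passing to the complement decreases $\Phi$ by exactly $(2\xi-1)L$, it is enough to treat $\xi\le\frac12$.

\begin{theorem}\label{thm:cont}
Let $L\ge1$ and $\xi\in[0,\frac12]$. The least value of $\Phi(A)$ among the measurable sets $A\subseteq\RR/L\ZZ$ with $\lambda(A)=\xi L$ is
\[
 \min_{r\in\ZZ,\ 1\le r\le L}\ \frac{(\xi L)^2+\bigl((r-(1-\xi)L)^+\bigr)^2}{2r}\,.
\]
It is attained by a union of equally long, equally spaced arcs.
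\end{theorem}

For real $r\ge(1-\xi)L$ the fraction equals $(\xi+W-1)L+(r-WL)^2/(2r)$, and for smaller $r$ it is nonincreasing in $r$. So we recover~\eqref{eq:AR}, and we see that for $0<\xi<1$ it is strict unless $WL$ is an integer.

The proof of~\eqref{eq:AR} in~\cite{AR} is variational and lets the length of the circle vary. Our argument keeps the circle fixed and works in the discrete setting, where it is exact too. For integers $n>m\ge1$ and $A\subseteq\ZZ_n=\ZZ/n\ZZ$ let
\[
 \Psi_m(A)=\bigl|\{(x,d)\in A\times[m]\colon x+d\in A\}\bigr|\,.
\]
If $n>2m$, this is the number of edges spanned by $A$ in $C_n^m$, the $m$-th power of the $n$-cycle. Given $|A|$, it is largest when $A$ is an interval (see, e.g.,~\cite{Vas}). Its minimum is described by the numbers
\[
 E_r(a,b)=T(a,r)+T\bigl(r(m+1)-b,r\bigr)\,.
\]

\begin{theorem}\label{thm:main}
Let $n>m\ge1$, and let $a,b$ be integers with $0\le a\le b$ and $a+b=n$. Then
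\[
 \min\{\Psi_m(A)\colon A\subseteq\ZZ_n,\ |A|=a\}=\min_{r\in\ZZ,\ 1\le r\le n/(m+1)}E_r(a,b)\,.
\]
\end{theorem}

Sets with more than $n/2$ elements are again handled by complementation (Lemma~\ref{lem:comp}). As $2ma-2\Psi_m(A)$ edges leave $A$, the theorem also gives the maximum cut of $C_n^m$, with or without prescribed sizes of the two sides. Let us check at once that it contains the continuous statement.

\begin{proof}[Proof of Theorem~\ref{thm:cont} assuming Theorem~\ref{thm:main}]
Take $r\le L$ equally spaced arcs of length $\xi L/r$. An arc and a gap have total length at least $1$. So each arc contributes at most $\frac12(\xi L/r)^2$ to $\Phi$, and the pairs that straddle a given gap contribute at most $\frac12((1-(1-\xi)L/r)^+)^2$. This proves the upper bound.

Now let $\lambda(A)=\xi L$. For large $n$ cut the circle into $n$ arcs of length $\delta=L/n$, indexed by $\ZZ_n$. Choose $A_n\subseteq\ZZ_n$ with $|A_n|\le n/2$ such that the unions $A_n^*$ of the corresponding arcs satisfy $\lambda(A_n^*\triangle A)\to0$. Then $\Phi(A_n^*)\to\Phi(A)$. The integer $m=\lceil1/\delta\rceil-1$ satisfies $1\le m<n$ and $n/(m+1)\le L$. The integrand defining $\Phi(A^*_n)$ is affine between consecutive multiples of $\delta$, whence $\Phi(A_n^*)=\delta^2\Psi_m(A_n)+O(\delta)$. Moreover, $T(x,r)=(x^+)^2/(2r)+O(n)$ for $x=O(n)$ and $1\le r\le L$. So Theorem~\ref{thm:main} gives the lower bound as $n\to\infty$.
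\end{proof}

\subsection{Thresholds}
Suppose that an $n$-vertex graph $G$ has minimum degree at least $(\frac k{k+1}+\eps)n$. How large must $p$ be for $G\cup G(n,p)$ to contain $C_n^m$ asymptotically almost surely (a.a.s.)? This was studied in~\cite{DRRS,ADRRS}, and the case $k=1$ was completed in~\cite{ADR1}. For $k\ge2$ and large $m$ it is shown in~\cite{ADR2} that the so-called \emph{$(k,m)$-Dirac over-exponent}, if it exists, lies between the reciprocals of the two bounds in~\eqref{eq:old}. Our last result says that it does exist and equals $1/\alpha(k,m)$.

\begin{theorem}\label{thm:thr}
There is an absolute constant $C_0$ such that the following holds for all $k\ge1$ and $m\ge C_0k^3$, with $\alpha=\alpha(k,m)$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $\mu>0$ such that for all $n$-vertex graphs $G$ with $\delta(G)\ge(\frac k{k+1}+\eps)n$ and all $p\ge n^{-1/\alpha-\mu}$ a.a.s.\ $G\cup G(n,p)$ contains $C_n^m$.
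\item[(ii)] For every $\mu>0$ there are $\eps>0$ and $n$-vertex graphs $G$ with $\delta(G)\ge(\frac k{k+1}+\eps)n$ such that for all $p\le n^{-1/\alpha-\mu}$ a.a.s.\ $G\cup G(n,p)$ does not contain $C_n^m$.
\end{enumerate}
\end{theorem}

\subsection*{Organisation}
Section~\ref{sec:prelim} contains the arithmetic behind Theorem~\ref{thm:main}. That theorem and Theorem~\ref{thm:col} are proved in Section~\ref{sec:proof}, without any outside results. Section~\ref{sec:random} deals with Theorem~\ref{thm:thr}, and Section~\ref{sec:conc} records what is left open.

\section{Preliminaries}\label{sec:prelim}

We fix $m\ge1$ and abbreviate $\Psi=\Psi_m$ and $\tau(x)=T(x,1)$. The function $\tau$ vanishes for $x\le1$, equals $\binom x2$ at nonnegative integers, and is affine between consecutive integers.

\begin{fact}\label{f:T}
The function $T(x,r)=r\tau(x/r)$ is nonincreasing in $r$ and has the following properties.
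\begin{enumerate}
\item[(a)] $T(x,r)+T(x',r')\ge T(x+x',r+r')$.
\item[(b)] $T(x,r)=(x-r)^++T(x-r,r)$.
\item[(c)] If $x$ and $r$ are integers, then $T(x+1,r)-T(x,r)=\lfloor x/r\rfloor^+$.
\item[(d)] If $0\le x\le r(m+1)$, then $T(x,r)-T(r(m+1)-x,r)=mx-r\binom{m+1}2$.
\end{enumerate}
\end{fact}

\begin{proof}
The left side of (d) is $\sum_{j=1}^m\bigl((x-jr)^+-(jr-x)^+\bigr)$. The rest can be read off from the definition.
\end{proof}

Next comes the discrete form of~\cite[Lemma~2.2]{AR}.

\begin{lemma}\label{lem:comp}
If $A\subseteq\ZZ_n$ and $B=\ZZ_n\sm A$, then $\Psi(A)-\Psi(B)=m(|A|-|B|)$.
\end{lemma}

\begin{proof}
Inclusion and exclusion give $|B\cap(B-d)|=n-2|A|+|A\cap(A-d)|$. Sum this over $d\in[m]$.
\end{proof}

In the proof of Theorem~\ref{thm:main} we shall remove $r$ elements from $A$ and apply induction to the rest. The optimal number $s$ of intervals for the smaller set may differ from $r$. The following lemma shows that this does no harm as long as $s\le r$.

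\begin{lemma}\label{lem:num}
For all integers $1\le s\le r\le a\le b$ there is some $s'\in[r]$ with
\[
 E_{s'}(a,b)\le a-r+(rm-b)^++E_s(a-r,b+r)\,.
\]
\end{lemma}

\begin{proof}
Keep $a$ and $b$ fixed and call the right side $U(r,s)$. By Fact~\ref{f:T}(b) we have $U(s,s)=E_s(a,b)$. It therefore suffices to prove that for $s<r$
\begin{equation}\label{eq:step}
 U(r-1,s)\le U(r,s)\qquad\text{or}\qquad U(r,s+1)\le U(r,s)\,,
\end{equation}
for then we can move $r$ and $s$ towards each other until they meet. Set
\[
 a'=a-r\,,\qquad b'=b+r\,,\qquad y=(rm-b)^+-((r-1)m-b)^+=\min\{m,(rm-b)^+\}\,.
\]
Fact~\ref{f:T}(c) yields
\begin{equation}\label{eq:diff}
 U(r,s)-U(r-1,s)=y-1-\left\lfloor\frac{a'}s\right\rfloor-\left\lfloor\frac{s(m+1)-b'}s\right\rfloor^+.
\end{equation}

\smallskip
\emph{First case: $b'\le sm$.} Here $b<(r-1)m$, so $y=m$. Thus~\eqref{eq:diff} is at least $(b'-a')/s-2$, which is positive because $b'-a'\ge2r>2s$.

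\smallskip
\emph{Second case: $b'>sm$ and $a'<sy$.} The last term of~\eqref{eq:diff} vanishes and $\lfloor a'/s\rfloor\le y-1$. Again~\eqref{eq:diff} is nonnegative.

\smallskip
\emph{Third case: $b'>sm$ and $a'\ge sy$.} The integer $z=(s+1)m-b'$ is less than both $m$ and $rm-b$, so $z\le y-1$. Consequently,
\[
 T\bigl((s+1)(m+1)-b',s+1\bigr)=\sum_{j\ge0}\bigl(z-j(s+1)\bigr)^+\le\sum_{j\ge0}(y-1-2j)^+=\left\lfloor\frac{y^2}4\right\rfloor.
\]
On the other hand,
\[
 T(a',s)-T(a',s+1)=\sum_{j\ge1}\min\{j,(a'-js)^+\}\ge\sum_{j\ge1}\min\{j,(y-j)^+\}=\left\lfloor\frac{y^2}4\right\rfloor.
\]
Hence $E_{s+1}(a',b')\le T(a',s)\le E_s(a',b')$, which is the second alternative in~\eqref{eq:step}.
\end{proof}

\section{The proof}\label{sec:proof}

Call $I\subseteq\ZZ_n$ \emph{independent} if $\Psi(I)=0$. As $n>m$, singletons are independent, and no independent set has more than $n/(m+1)$ elements. For $u\in A$ let $\deg_A(u)$ be the number of integers $d$ with $1\le|d|\le m$ and $u+d\in A$. If $I\subseteq A$ is independent, then
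\begin{equation}\label{eq:remove}
 \Psi(A)=\Psi(A\sm I)+\sum_{u\in I}\deg_A(u)\,.
\end{equation}
A classical proof of Tur\'an's theorem removes a largest independent set $I$ and uses that this sum is at least $|A|-|I|$. In a power of a cycle a good choice of $I$ gains more.

\begin{lemma}\label{lem:heavy}
Let $A\subseteq\ZZ_n$ have $a\ge1$ elements, where $a\le b=n-a$, and let $r$ be the largest size of an independent subset of $A$. Then some independent set $I\subseteq A$ of size $r$ satisfies
\[
 \sum_{u\in I}\deg_A(u)\ge a-r+(rm-b)^+\,.
\]
\end{lemma}

\begin{proof}
For every independent $r$-set $I\subseteq A$ the sum is at least $a-r$, since each element of $A\sm I$ has a neighbour in $I$. So we only need to find one for which it is at least $a-r+rm-b$.

Let $\tilde A\subseteq\ZZ$ be the preimage of $A$ and define $\sigma(x)=\min\{y\in\tilde A\colon y>x+m\}$. This map is nondecreasing and satisfies $\sigma(x+n)=\sigma(x)+n$. If $u_0\in\tilde A$ represents an element of an independent $r$-subset of $A$, then $\sigma^r(u_0)\le u_0+n$. Applying $\sigma^i$ to this inequality we see that the sequence $u_i=\sigma^i(u_0)$ obeys
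\begin{equation}\label{eq:orbit}
 u_{i+r}\le u_i+n\qquad\text{for all }i\ge0\,.
\end{equation}
Therefore any $r$ consecutive terms project to an independent $r$-subset of $A$.

Modulo $n$ the sequence is eventually periodic. After discarding an initial segment we have $u_{i+N}=u_i+wn$ for all $i\ge0$, with some positive integers $N$ and $w$. By~\eqref{eq:orbit}, $rwn=u_{rN}-u_0\le Nn$, so that $w\le N/r$.

Suppose that strictly between $u_i$ and $u_{i+1}$ there are $a_i$ integers in $\tilde A$ and $b_i$ integers outside $\tilde A$. By the definition of $\sigma$, exactly $a_i$ elements of $\tilde A$ lie in $(u_i,u_i+m]$. As $u_{i+1}-m>u_i$, at least $m-b_i$ elements of $\tilde A$ lie in $[u_{i+1}-m,u_{i+1})$. Over one period the $a_i$ add up to $wa-N$ and the $b_i$ add up to $wb$. In view of $a\le b$ this gives
\[
 \sum_{i=0}^{N-1}\deg_A(u_i)\ge N(m-1)-w(b-a)\ge N\left(m-1-\frac{b-a}r\right).
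\]
By averaging, some $r$ consecutive terms have degree sum at least $r(m-1)-(b-a)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $a=0$ is clear, because $E_1(0,n)=0$. For the lower bound we prove by induction on $a$ that, in the situation of Lemma~\ref{lem:heavy}, there is some $s'\in[r]$ with $\Psi(A)\ge E_{s'}(a,b)$. This suffices, since $r\le n/(m+1)$.

Let $I$ be the set provided by that lemma. No independent subset of $A\sm I$ has more than $r$ elements. Hence $\Psi(A\sm I)\ge E_s(a-r,b+r)$ for some $s\in[r]$, by the induction hypothesis if $A\ne I$ and with $s=1$ otherwise. Now~\eqref{eq:remove} and Lemma~\ref{lem:num} yield
\[
 \Psi(A)\ge a-r+(rm-b)^++E_s(a-r,b+r)\ge E_{s'}(a,b)
\]
for some $s'\in[r]$.

For the upper bound let $1\le r\le n/(m+1)$. Cut $\ZZ_n$ into consecutive, possibly empty intervals of lengths $a_1,b_1,\dots,a_r,b_r$, where the $a_i$ have sum $a$ and differ by at most one, and likewise for the $b_i$ and $b$. Let $A$ consist of the intervals of lengths $a_1,\dots,a_r$. Since $\lfloor a/r\rfloor+\lfloor b/r\rfloor\ge\lfloor n/r\rfloor-1\ge m$, no pair counted by $\Psi(A)$ straddles two gaps. Thus
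\[
 \Psi(A)\le\sum_{i=1}^r\binom{a_i}2+\sum_{i=1}^r\binom{(m+1-b_i)^+}2=E_r(a,b)\,.\qedhere
\]
\end{proof}

For colourings we need a bound that has the same shape for small and large sets.

\begin{lemma}\label{lem:all}
If $n>m$ and $A\subseteq\ZZ_n$ has $a=n-b$ elements, then $\Psi(A)\ge E_r(a,b)$ for some real $r>0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} we may assume $a>b$, and then $\Psi(\ZZ_n\sm A)\ge E_s(b,a)$ for some $s\ge1$. Put $r=\max\{s,a/(m+1)\}$. If $r>s$, then $E_r(b,a)=T(b,r)\le T(b,s)$, so in any case $E_r(b,a)\le E_s(b,a)$. Fact~\ref{f:T}(d), applied to $x=a$ and $x=b$, shows $E_r(a,b)=E_r(b,a)+m(a-b)$. Lemma~\ref{lem:comp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
For $h\in[m]$ write $g(h)=\bigl(T(h,k)+k\binom{m+1-h}2\bigr)/h$, and let $\alpha$ be the least of these numbers. We have to show $\alpha n-\binom{m+1}2\le f(k,m,n)\le\alpha n$.

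For $n\le m$ the lower bound is trivial, as $\alpha\le g(m)\le(m-1)/2$. For $n>m$ regard a colouring of $[n]$ as a partition $A_1,\dots,A_{k+1}$ of $\ZZ_n$. This creates at most $\binom{m+1}2$ new monochromatic pairs. Let $r_i$ be the number that Lemma~\ref{lem:all} assigns to $A_i$, and put $R=\sum r_i$ and $t=n/R$. The sizes of the complements of the $A_i$ add up to $kn$, so Fact~\ref{f:T}(a) yields
\[
 \sum_{i=1}^{k+1}\Psi(A_i)\ge T(n,R)+T\bigl(R(m+1)-kn,R\bigr)=n\cdot\frac{\tau(t)+\tau(m+1-kt)}t\,.
\]
The numerator is affine in $t$ between consecutive multiples of $1/k$, so the fraction is monotone there. The fraction is also nonincreasing on $(0,1/k]$ and nondecreasing on $[m/k,\infty)$. Hence it attains its minimum at some $t=h/k$ with $h\in[m]$, where it equals $g(h)$. This proves the lower bound.

For the upper bound choose $h$ with $g(h)=\alpha$ and put $c=m+1-h$. We may assume $h\ge c$. Indeed, $k\binom x2-T(x,k)$ is nondecreasing on the positive integers, so $h<c$ implies $g(c)\le g(h)$. With $t=h/k$ we cut $\ZZ$ into the \emph{blocks}
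\begin{equation}\label{eq:blocks}
 B_i=\bigl\{x\in\ZZ\colon\lfloor it\rfloor<x\le\lfloor(i+1)t\rfloor\bigr\}\qquad(i\in\ZZ)
\end{equation}
and give $B_i$ the colour $i$ modulo $k+1$. The sizes of the blocks differ by at most one and have period $k$, and any $k$ consecutive blocks contain $h$ integers. As $2h>m$, a monochromatic pair at distance at most $m$ lies in one block, or is one of at most $\binom c2$ pairs between some $B_i$ and $B_{i+k+1}$. So per period of length $(k+1)h$ there are at most $(k+1)\bigl(T(h,k)+k\binom c2\bigr)=(k+1)h\alpha$ such pairs. By averaging, some $n$ consecutive integers span at most $\alpha n$ of them.
\end{proof}

\begin{remark}\label{rem:strict}
If $\theta$ denotes the fractional part of $t=h/k$, then
\begin{equation}\label{eq:g}
 g(h)=\varphi(t)+\frac{\theta(1-\theta)}{2t}=\varphi(x_0)+\frac{(k^2+1)(t-x_0)^2+\theta(1-\theta)}{2t}\,.
\end{equation}
If $x_0$ has fractional part $\frac12$, the last numerator is $(k^2+1)/4$ at the two nearest integers $t$, and it is smaller by $k-1$ at $t=\lfloor x_0\rfloor+1/k$. For fixed $k\ge2$ the numbers $x_0=(m+\frac12)/\sqrt{k^2+1}+o(1)$ are equidistributed modulo $1$. So their fractional part is close to $\frac12$ for a positive proportion of all $m$, and for the large ones among these both inequalities in~\eqref{eq:old} are strict.
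\end{remark}

\section{Randomly augmented graphs}\label{sec:random}

Throughout this section $m\ge C_0k^3$ and $\alpha=\alpha(k,m)$. The negative half of Theorem~\ref{thm:thr} follows from Theorem~\ref{thm:col} by the first moment argument of~\cite{ADR1}.

\begin{proof}[Proof of Theorem~\ref{thm:thr}(ii)]
Fix $N$ so large that $q=\lceil\alpha N\rceil-\binom{m+1}2$ satisfies $(1/\alpha+\mu)q>N$. Let $G$ consist of a set $U$ of $\lfloor n/(2N)\rfloor$ vertices adjacent to everything and a balanced complete $(k+1)$-partite graph on the other vertices. For large $n$ the degree condition holds with $\eps=1/(3N(k+1))$. Every cyclic ordering of $V(G)$ has $N$ consecutive vertices outside $U$. If the ordering defines a copy of $C_n^m$ in $G\cup G(n,p)$, then by Theorem~\ref{thm:col} these vertices span at least $q$ edges of $G(n,p)$. The expected number of such $N$-sets is $O(n^Np^q)=o(1)$.
\end{proof}

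For the positive half we keep $h$, $c$, $t$, and the blocks~\eqref{eq:blocks} from the proof of Theorem~\ref{thm:col}, and we set $\ell=\lfloor t\rfloor$. Let $\Gamma$ be the graph on $\ZZ$ whose edges are the monochromatic pairs at distance at most $m$. Its components resemble the braids of~\cite{ADRRS}, but may have two clique sizes.

We first estimate the parameters as $m/k^3\to\infty$. Put $\gamma=\sqrt{k^2+1}-k$, so that $\frac1{3k}\le\gamma\le\sqrt2-1$. We have $m+1-kx_0=\gamma x_0+O(1)$, whence $k\lceil x_0\rceil\le m$. Then~\eqref{eq:g} and the strict convexity of $\varphi$ give $|t-x_0|\le1$. It follows that
\[
 c=\gamma t+O(k)=(1+o(1))\gamma t\,,\qquad c^2/t\to\infty\,,\qquad \alpha=\frac{\tau(t)+\binom c2}t=(1+\gamma^2+o(1))\frac t2\,.
\]
Since $(1-\gamma)^2/2>1/6$, we can choose $C_0$ so that
\begin{equation}\label{eq:par}
 32\le 2c\le\ell\,,\qquad\binom c2\ge34\ell\,,\qquad c+\frac{\ell+1}8\le\alpha\le\ell\,.
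\end{equation}

\begin{lemma}\label{lem:braid}
Every finite set $X\subseteq\ZZ$ with $|X|\ge2$ spans fewer than $\alpha(|X|-1)$ edges of $\Gamma$.
\end{lemma}

\begin{proof}
Let $X$ be a minimal counterexample. Then $|X|\ge3$, the graph $\Gamma[X]$ is connected, and all its degrees exceed $\alpha$. In particular, the blocks that meet $X$ are successive blocks of one colour.

Consider one of them, say $B$, and put $a=|B|\in\{\ell,\ell+1\}$ and $x=|X\cap B|$. The $j$-th vertex from either end of $B$ has $(c-j)^+$ neighbours in the next block of the same colour on that side. As $2c\le\ell$, no vertex has more than $c-1$ neighbours outside its block. Thus $x>\alpha-c$, which implies $x\ge a/8$ and $x\ge4$.

Let $\nu\in\{0,1,2\}$ count the neighbouring blocks of the same colour that meet $X$. Let $d_1\ge\dots\ge d_a$ be the numbers of neighbours which the vertices of $B$ have in these blocks. Each of $1,\dots,c-1$ occurs $\nu$ times in this list and the other entries are $0$. For $0\le y\le a$ define
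\[
 H_B(y)=\binom y2+\frac{d_1+\dots+d_y}2-\alpha y\,.
\]
Then $e(\Gamma[X])-\alpha|X|\le\sum_BH_B(|X\cap B|)$. The second differences of $H_B$ are at least $\frac12$ and $H_B(0)=0$, so
\begin{equation}\label{eq:conv}
 H_B(x)\le\frac xaH_B(a)-\frac{x(a-x)}4\,.
\end{equation}
From $\binom a2=\tau(t)+(a-t)\ell$ and $\alpha t=\tau(t)+\binom c2$ we get
\[
 H_B(a)=(a-t)(\ell-\alpha)-\frac{2-\nu}2\binom c2\,.
\]

If $\nu=2$, then $|H_B(a)|\le a$, and~\eqref{eq:conv} gives $H_B(x)-H_B(a)\le(a-x)(1-x/4)\le0$. Because of $|B_{i+k+1}|=|B_{i+1}|$, the total size of any $j$ successive blocks of one colour differs from $jt$ by less than $1$. So the blocks with $\nu=2$ contribute at most $\ell-\alpha$ altogether. If $\nu\le1$, then $H_B(a)\le-16\ell$ by~\eqref{eq:par}, and hence $H_B(x)\le-2\ell$. There is at least one such block. Therefore $e(\Gamma[X])-\alpha|X|<-\alpha$, a contradiction.
\end{proof}

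We need three known results. A \emph{$k$-walk} in a graph is a sequence of vertices in which any two terms at most $k$ places apart are adjacent.

\begin{lemma}[Dudek, Reiher, Ruci\'nski, and Schacht {\cite[Lemma~4.1]{DRRS}}]\label{lem:conn}
Let $\Lambda=(k+1)(2^{k+1}-2)$. For every $\eps>0$ there is $\rho>0$ such that in every $n$-vertex graph $G$ with $\delta(G)\ge(\frac k{k+1}+\eps)n$ any two disjoint ordered $k$-cliques are the ends of at least $\rho n^\Lambda$ $k$-walks with $\Lambda$ inner vertices.
\end{lemma}

\begin{theorem}[Koml\'os~\cite{Kom}]\label{thm:kom}
Let $K$ be a graph with chromatic number $\chi\ge2$, and let $s$ be the least size of a colour class in a proper $\chi$-colouring of $K$. Put $\chi_{\rm cr}=(\chi-1)|K|/(|K|-s)$. For $\eta>0$ and large $N$, every $N$-vertex graph with minimum degree at least $(1-1/\chi_{\rm cr})N$ contains disjoint copies of $K$ covering all but at most $\eta N$ vertices.
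\end{theorem}

\begin{theorem}[Frankston, Kahn, Narayanan, and Park~\cite{FKNP}]\label{thm:fknp}
There is an absolute constant $C_1$ with the following property. Let $F$ be a random subset of a finite set $\Omega$, where $|\Omega|\ge2$, such that $\PP(J\subseteq F)\le q^{|J|}$ for all $J\subseteq\Omega$. Then a binomial random subset of $\Omega$ with density $\min\{1,C_1q\log|\Omega|\}$ contains, with probability at least $\frac12$, a set in the support of $F$.
\end{theorem}

Theorem~\ref{thm:fknp} was applied to randomly augmented graphs by Nenadov and Pham~\cite{NP}. The use of random cells of constant size in the next proof is an idea of Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP}.

\begin{prop}\label{prop:spread}
For every $\eps>0$ there are $D>0$ and $\alpha'\in(0,\alpha)$ with the following property. If $n$ is large and $G$ is an $n$-vertex graph with $\delta(G)\ge(\frac k{k+1}+\eps)n$, then there is a random graph $F$ on $V(G)$ such that $G\cup F$ always contains $C_n^m$ and $\PP(J\subseteq F)\le(D/n)^{|J|/\alpha'}$ for every set $J$ of pairs.
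\end{prop}

\begin{proof}
Take $\Lambda$ and $\rho$ from Lemma~\ref{lem:conn} and choose integers $S_0\ll S\ll N\ll n$, each large in terms of $k$, $m$, $\eps$, and its predecessors. Constants implied by $O(\cdot)$ may depend on $k,m,\eps,S_0$ only, whereas $D_1,D_2$ may also depend on $S$ and $N$. We shall construct a random cyclic ordering of $V=V(G)$, and $F$ will consist of the pairs at distance at most $m$ that are not edges of $G$.

\smallskip
\emph{Step 1: Tiles.} Let $K$ be the complete $(k+2)$-partite graph with $k+1$ large parts of size $S$ and one small part of size $c-1$. Here $\chi_{\rm cr}=k+1+(c-1)/S$. By Theorem~\ref{thm:kom}, in every $N$-vertex graph with minimum degree at least $(\frac k{k+1}+\frac\eps2)N$ disjoint copies of $K$ cover all but at most $N/S$ vertices.

Partition $V$ uniformly at random into $\lfloor n/N\rfloor$ \emph{cells} of size $N$ and a remainder. By Hoeffding's inequality a given cell violates this degree condition with probability at most $1/(4S)$. So with probability at least $\frac12$ the violating cells contain at most $n/(2S)$ vertices, and we condition on this event. We obtain disjoint copies of $K$, each inside a cell, that miss at most $2n/S$ vertices. Keep $M$ of them, where $M$ is the largest multiple of $k$ with $M|K|\le(1-2/S)n$, and enumerate these \emph{tiles} uniformly at random as $K_j$, $j\in\ZZ_M$. Denote the large parts of $K_j$ by $X_j^0,\dots,X_j^k$ and the small part by $Z_j$.

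Let $v_1,\dots,v_s$ be distinct vertices, where $s\ge1$, and let $j_1,\dots,j_s\in\ZZ_M$ take $u$ distinct values. If $v_i\in K_{j_i}$ for all $i$, then each of $u$ given groups of vertices lies within a cell, and $u$ tiles receive prescribed indices. Using $n(n-1)\cdots(n-s+1)\ge(n/\mathrm e)^s$ we get
\begin{equation}\label{eq:sp1}
 \PP(v_i\in K_{j_i}\text{ for all }i)\le2\left(\frac nN\right)^u\left(\frac{\mathrm eN}n\right)^s\left(\frac{\mathrm e}M\right)^u\le\left(\frac{D_1}n\right)^s.
\end{equation}

\smallskip
\emph{Step 2: Links.} In each large part reserve two disjoint sets of size $S_0$, its \emph{entrance} and its \emph{exit}. For $j=1,\dots,M$ in turn we choose the $j$-th \emph{link}. This is a sequence of $\Lambda+2k$ tuples, each consisting of $\ell+1$ vertices, such that
\begin{itemize}
\item the first $k$ tuples lie in the exits of $X_j^1,\dots,X_j^k$ and the last $k$ tuples lie in the entrances of $X_{j+1}^0,\dots,X_{j+1}^{k-1}$, respectively;
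\item all vertices are distinct, and tuples at most $k$ places apart are completely joined in $G$;
\item the $\Lambda$ inner tuples avoid all entrances, exits, small parts, and earlier links, as well as all tiles that contain at least $\sqrt S$ inner vertices of earlier links.
\end{itemize}
The last condition excludes $O(M)+O(M|K|/\sqrt S)=O(n/\sqrt S)$ vertices.

Pick one vertex for each of the $\Lambda+2k$ places, independently and uniformly from the relevant exit, from $V$, or from the relevant entrance. By Lemma~\ref{lem:conn} we get a $k$-walk with probability at least $\rho$. Now pick $\ell+1$ independent vertices for each place. Jensen's inequality, applied to one place after another, shows that all transversals are $k$-walks with probability at least $2\zeta$, where $2\zeta=\rho^{(\ell+1)^{\Lambda+2k}}$. As $S_0$ and then $S$ are large, the probability of seeing a repeated vertex or an excluded inner vertex is at most $\zeta$. So at least a $\zeta$-fraction of all choices are links, and we take one of these uniformly at random. Whatever happened before, any $s\ge1$ given vertices are all inner vertices of this link with probability at most $\zeta^{-1}(\Lambda(\ell+1)/n)^s$.

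Let $V_j$ consist of $K_j$ and the inner vertices of the $j$-th link. We distinguish the $2^s$ ways in which $s$ vertices can enter prescribed sets $V_j$, and multiply~\eqref{eq:sp1} by the conditional bounds just obtained. This gives
\begin{equation}\label{eq:sp2}
 \PP(v_i\in V_{j_i}\text{ for all }i)\le(D_2/n)^s
\end{equation}
for all distinct $v_1,\dots,v_s$ and all $j_1,\dots,j_s$.

\smallskip
\emph{Step 3: The frame.} Put $Q=\lfloor(S-2\sqrt S)/t\rfloor$. We form a cyclic sequence of $M(Q(k+1)+\Lambda)$ disjoint blocks of vertices, the $i$-th of which has size $|B_i|$. This is consistent, since $k\mid M$. For each $j$ in turn, $Q(k+1)$ blocks are taken cyclically from $X_j^0,\dots,X_j^k$, and the next $\Lambda$ blocks are taken from the inner tuples of the $j$-th link. The first $k$ and the last $k$ blocks in $K_j$ are subsets of the end tuples of the two adjacent links. The other blocks in $K_j$ are called \emph{free} and are filled with vertices lying in no link. This is possible, for a large part has to supply $S-2\sqrt S+O(1)$ vertices and has at least $S-\sqrt S-O(1)$ vertices outside the links.

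We call the resulting cyclic sequence of vertices the \emph{frame}. Distinct blocks at most $k$ places apart are completely joined in $G$, and any $k+1$ consecutive blocks contain at least $h+\ell>m$ vertices. So two vertices at distance at most $m$ in the frame are adjacent in $G$, unless they lie in the same block or in blocks exactly $k+1$ places apart.

\smallskip
\emph{Step 4: Insertions.} Let $Y_j^i$ be the set of those vertices of $X_j^i$ that lie in free blocks. All but $O(n/\sqrt S)$ vertices of $G$ belong to these sets. Say that $K_j$ \emph{suits} a vertex $v$ if $v$ has at least $\eps S/2$ neighbours in each of $Y_j^0,\dots,Y_j^k$. If $M'$ tiles suit $v$, then
\[
 \left(\frac k{k+1}+\eps\right)n\le O(n/\sqrt S)+M\left(k+\frac\eps2\right)S+M'S\,.
\]
Together with $MS\le n/(k+1)$ this implies $M'\ge\eps M$. There are $O(n/\sqrt S)=O(M\sqrt S)$ \emph{leftover} vertices, by which we mean vertices neither in the frame nor in a small part. So we can greedily assign each of them to a tile that suits it, with no tile receiving more than $S^{2/3}$ vertices.

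Within the free blocks of $K_j$ choose disjoint windows of $2m$ consecutive positions, one for every vertex assigned to $K_j$ and one for $Z_j$. The midpoint of the window of $Z_j$ is to lie between two blocks. Since $2mS^{2/3}\le\eps S/2$, we can permute the vertices within each $Y_j^i$ so that the window of every assigned vertex $v$ is filled with neighbours of $v$. This preserves the properties of the frame. Insert each leftover vertex, and each set $Z_j$ as a whole, at the midpoint of its window. We now have a cyclic ordering of $V$, which defines $F$.

\smallskip
\emph{Step 5: The graph $F$.} The leftover vertices are isolated in $F$, and no edge of $F$ leaves a set $Z_j$. Insertions do not shorten distances, so every edge of $F$ between vertices of the frame lies within a block or joins blocks $k+1$ places apart. Such an edge cannot pass over $Z_j$, for then at least $h+(c-1)=m$ vertices would lie between its ends. Hence every nontrivial component of $F$ lies inside some $Z_j$ or between $Z_j$ and $Z_{j+1}$. In both cases it is contained in $V_j\cup V_{j+1}$ and is isomorphic to a subgraph of $\Gamma$.

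The size of $V_j\cup V_{j+1}$ is bounded independently of $n$. So Lemma~\ref{lem:braid} provides a constant $\alpha'<\alpha$ such that every connected subgraph of $F$ with $s$ vertices has at most $\alpha'(s-1)$ edges. Now let $J$ be a nonempty set of pairs that covers $s$ vertices and forms $u$ components on them. If $J\subseteq F$ is possible at all, then $|J|\le\alpha'(s-u)$. By~\eqref{eq:sp2} and $s\le2(s-u)$, we have
\[
 \PP(J\subseteq F)\le M^u2^s\left(\frac{D_2}n\right)^s\le\left(\frac{4D_2^2}n\right)^{s-u}\le\left(\frac{4D_2^2}n\right)^{|J|/\alpha'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thr}(i)]
By Proposition~\ref{prop:spread} and Theorem~\ref{thm:fknp}, the graph $G\cup G(n,p_0)$ contains $C_n^m$ with probability at least $\frac12$ for some $p_0=O(n^{-1/\alpha'}\log n)$. With $\lceil\log n\rceil$ independent rounds the failure probability tends to $0$. Thus every positive $\mu<1/\alpha'-1/\alpha$ is as required.
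\end{proof}

\section{Concluding remarks}\label{sec:conc}

One might expect from Theorem~\ref{thm:cont} that, for every $L$, the sum $\sum\Phi(A_i)$ over a partition of $\RR/L\ZZ$ into $k+1$ parts is minimised by equal arcs coloured cyclically. This fails for four parts and $L=3.24$. If all parts have the same measure, Theorem~\ref{thm:cont} gives $\sum\Phi(A_i)\ge0.654$. Instead, let one part consist of three equally spaced arcs of length $0.248$, and let each of the other parts consist of the first half of one gap and the second half of the next. Then the sum is $0.65376$. We have not determined the optimal partitions of a circle of arbitrary length for $k\ge2$.

Two discrete questions also remain. Theorem~\ref{thm:col} leaves the bounded boundary term of $f(k,m,n)$ undetermined; for $k=1$ this is the maximum cut problem for powers of paths studied in~\cite{Alc}. Moreover, Theorem~\ref{thm:thr} says nothing about $m<C_0k^3$. Some lower bound on $m$ is necessary there, because for small $m$ a single clique can govern the threshold (see~\cite{ADRRS,ADR2}).

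\end{document}
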